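\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

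\begin{document}
\title[Optimal dimension-free rates for sequences of transformations]{Central limit theorems with an optimal dimension-free rate for sequences of transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an abstract normal approximation result for vector-valued sums with an arbitrary covariance matrix. For time-dependent expanding circle maps and a Lipschitz observable $f$ with values in $\bR^d$, it bounds the Wasserstein distance of order $p$ in the central limit theorem by $Cp\|f'\|_{L^2}N^{-1/2}$. The constant depends neither on the dimension nor on the covariance, which may be singular. The orders in $N$ and in $p$ are optimal. We also treat time-dependent observables and a quasistatic model.
\end{abstract}
\maketitle

\section{Introduction}

Limit theorems for compositions of varying maps have been studied by many authors; see \cite{CR,DS,DH,Hella} and the references there. This paper concerns the speed of convergence for vector-valued observables.

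Let $T_1,T_2,\dots$ be self-maps of a probability space with measure $\mu$, which they need not preserve. Put $\cT_k=T_k\circ\dots\circ T_1$ and $\cT_0=\mathrm{Id}$. For an $\bR^d$-valued function $f$ we compare
\begin{equation}\label{eq:W}
W=\frac1{\sqrt N}\sum_{k=0}^{N-1}\bigl(f\circ\cT_k-\mu(f\circ\cT_k)\bigr)
\end{equation}
with the normal law $\cN(0,\Sigma_N)$, where $\Sigma_N=\Cov(W)$. The difficulty is that $\Sigma_N$ may degenerate, at different speeds in different directions.

For expanding circle maps, Hella \cite{Hella} obtained an error of order $d^3N^{-1/2}\log N$ for three times differentiable test functions and positive definite $\Sigma_N$. For $d=1$ and Lipschitz test functions, he obtained $N^{-1/6}\log N$ with no assumption on the variance. The scalar case is now well understood. Dolgopyat and Hafouta \cite{DH} proved the optimal rate in each Wasserstein distance $\cW_p$ however slowly the variance grows, with unspecified dependence on $p$. See \cite{HL,Jirak} for recent scalar results under weaker mixing. For vectors, Lepp\"anen and Stenlund \cite{LS} and Lepp\"anen \cite{Lep} reached the rate $N^{-1/2}$, in $\cW_1$ and for convex sets respectively. Both works impose conditions on the growth of the covariance, and their constants depend on $d$. Multivariate results for Markov chains are given in \cite{ZX}. For \emph{independent} bounded vectors with arbitrary covariance, the bound $\cW_p\le C_p\sqrt{d/N}$ was proved only recently, by Fang, Su, Wang and Wang \cite{FSWW}, who removed a logarithm from the $\cW_2$ bound of \cite{EMZ}.

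In the circle model of \cite{Hella} we prove that
\[
\cW_p\bigl(W,\cN(0,\Sigma_N)\bigr)\le Cp\,\|f'\|_{L^2}\,N^{-1/2}
\]
for all $p,N,d\ge1$, with no assumption on $\Sigma_N$ and with $C$ independent of $d$. For time-dependent observables the same holds with an extra factor $\sqrt d$, which is then necessary.

The proof uses Stein's method. We transport the law along a heat flow, as in Otto and Villani \cite{OV}. We estimate the velocity by exchangeable pairs and hypercontractivity, following Bonis \cite{Bonis} and Fang and Koike \cite{FK}. Bessel's inequality is used in this context in \cite{FSWW}. The new point is the choice of the flow. Its diffusion matrix is essentially the \emph{square root} of the covariance, rather than the covariance or the identity. The error is then governed by a quartic expression, in which one quadratic factor supplies the decay of memory and the other cancels the covariance (Lemma \ref{lem:quartic}). This choice also lets us apply Bessel's inequality after integrating along the flow, which gives linear growth in $p$.

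Section \ref{sec:abs} states the abstract result. Sections \ref{sec:I} and \ref{sec:II} give the applications, which are proved in Sections \ref{sec:pI} and \ref{sec:pII}. The abstract result is proved in Section \ref{sec:pabs}.

\subsection*{Notations and conventions}
We write $|\cdot|$ for the Euclidean or Hilbert norm, $\|\cdot\|$ for the operator norm, and $\|X\|_p=(\bE|X|^p)^{1/p}$. The distance $\cW_p(X,Y)$ is the infimum of $\|X-Y\|_p$ over all couplings; either argument may be a law. The letter $Z$ denotes a standard normal vector, independent of the other variables. For a real matrix $A$ we set
\[
[A]=\|A\|^{1/4}\Bigl(\tr\bigl((AA^\top)^{3/4}\bigr)\Bigr)^{1/2}.
\]
Thus $[cA]=|c|[A]$ and $[I_d]=\sqrt d$.

\section{Results in the abstract setting}\label{sec:abs}

Let $\omega=(\omega_1,\dots,\omega_n)$ be a random element of a product $\cA=\cA_1\times\dots\times\cA_n$ of finite sets. Write $\omega_{<k}=(\omega_1,\dots,\omega_{k-1})$ and
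\[
q_k(a\mid x)=\bP(\omega_k=a\mid\omega_{<k}=x).
\]
For a function $F$ of several symbols, $\osc_jF$ is the largest value of $|F(x)-F(y)|$ over pairs $x,y$ that differ only in the $j$th place.

\begin{thm}\label{thm:main}
Let $K\ge1$, $0<\theta<1$ and $f^1,\dots,f^n\colon\cA\to\bR^{d'}$. Suppose that
\begin{itemize}
\item[(A1)] all $q_k$ are positive, and $\osc_j\log q_k(a\mid\cdot)\le K\theta^{k-j}$ for all $j<k$ and all $a$;
\item[(A2)] $\osc_jf^k\le\theta^{|j-k|}$ for all $j$ and $k$.
\end{itemize}
Let $A$ be any $d\times d'$ matrix, $X=A\sum_k(f^k(\omega)-\bE f^k(\omega))$ and $\Sigma=\Cov(X)$. Then
\[
\cW_p\bigl(X,\cN(0,\Sigma)\bigr)\le Cp\,[A]\qquad\text{for all }p\ge1,
\]
where $C$ depends only on $K$ and $\theta$.
\end{thm}

In particular $C$ does not depend on $n$, $d$, $d'$ or the sizes of the alphabets. The hypotheses describe a chain with exponentially decaying memory. They are more structural than the correlation conditions of \cite[Theorem 2.1]{Hella}, and we make no claim under those conditions alone.

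\section{Application I: time-dependent expanding maps}\label{sec:I}

\subsection{The model}
Fix $\lambda>1$ and $A_*\ge0$. Let $\cM$ be the set of $C^2$ maps $T$ of $\bS^1=\bR/\bZ$ with $T'\ge\lambda$ and $|T''|\le A_*$. Let $(T_k)$ be any sequence in $\cM$. The measure $\mu$ has a density $\varrho$ such that $\log\varrho$ is $L_0$-Lipschitz. This is the model of \cite[Section 3]{Hella}.

\subsection{Results}

\begin{thm}\label{thm:circle}
There is $C=C(\lambda,A_*,L_0)$ such that, for all $d,N,p\ge1$ and all Lipschitz $f\colon\bS^1\to\bR^d$,
\[
\cW_p\bigl(W,\cN(0,\Sigma_N)\bigr)\le Cp\,\|f'\|_{L^2}\,N^{-1/2}.
\]
The same holds if the summands in \eqref{eq:W} are multiplied by numbers $c_k\in[-1,1]$.
\end{thm}

In \cite{Hella}, $\|Dh\|_\infty$ and $\Lip(f)$ are maxima over coordinates. With those conventions, the case $p=1$ gives
\[
\bigl|\mu(h(W))-\bE h(\Sigma_N^{1/2}Z)\bigr|\le Cd\,\|Dh\|_\infty\Lip(f)\,N^{-1/2}.
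\]
Compared with \cite[Theorem 3.1]{Hella}, this removes the logarithm, two derivatives of $h$, a factor $d^2$ and the nondegeneracy assumption.

The observable may also depend on time.

\begin{thm}\label{thm:time}
Let $0<\beta\le1$, and let $f_k\colon\bS^1\to\bR^d$ satisfy $|f_k(x)-f_k(y)|\le L|x-y|^\beta$. Define $W$ and $\Sigma_N$ with $f_k\circ\cT_k$ in place of $f\circ\cT_k$. Then, with $C=C(\lambda,A_*,L_0,\beta)$,
\[
\cW_p\bigl(W,\cN(0,\Sigma_N)\bigr)\le Cp\,L\sqrt d\,N^{-1/2}\qquad\text{for all }d,N,p\ge1.
\]
\end{thm}

Next we consider the self-normalized sum.

\begin{cor}\label{cor:self}
In Theorem \ref{thm:circle}, suppose that $\Sigma_N$ is invertible. Put $\varepsilon=N^{-1/2}\|\Sigma_N^{-1/2}f'\|_{L^2}$. Then $\cW_p(\Sigma_N^{-1/2}W,Z)\le Cp\varepsilon$, and for every convex Borel set $E\subset\bR^d$,
\[
\bigl|\mu(\Sigma_N^{-1/2}W\in E)-\bP(Z\in E)\bigr|\le Cd^{1/4}\varepsilon\log(e+1/\varepsilon).
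\]
\end{cor}

Here $\varepsilon\le\|f'\|_{L^2}\lambda_{\min}^{-1/2}$, where $\lambda_{\min}$ is the least eigenvalue of $N\Sigma_N$. It may grow arbitrarily slowly. The bound for convex sets in \cite{Lep} is of order $d^{13/4}N\lambda_{\min}^{-3/2}$ and has no logarithm, but it requires the eigenvalues to be comparable over time intervals.

None of the factors $N^{-1/2}$, $p$ and $\sqrt d$ can be improved.

\begin{prop}\label{prop:sharp}
Let $\mu$ be Lebesgue measure and $T_k(x)=\ell x$, with an integer $\ell\ge5$. Let $g(x)=\cos2\pi x+\cos4\pi x$. There is an absolute constant $c>0$ with the following properties.
\begin{itemize}
\item[(i)] For $f=g$ and all $N$, we have $\cW_1(W,\cN(0,\Sigma_N))\ge cN^{-1/2}$.
\item[(ii)] For $f=g$ and each large $p$, there is $N$ with $\cW_p(W,\cN(0,\Sigma_N))\ge cpN^{-1/2}$.
\item[(iii)] Let $e_0,\dots,e_{d-1}$ be the standard basis and $f_k=g\,e_{k\bmod d}$. For all $N\ge d$, we have $\cW_1(W,\cN(0,\Sigma_N))\ge c\sqrt d\,N^{-1/2}$.
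\end{itemize}
\end{prop}

Two questions are left open. Our coupling depends on $p$, so we do not obtain a single coupling with an exponential moment; see \cite{Zai} for this problem in the independent case. We also do not remove the logarithm in Corollary \ref{cor:self}.

\section{Application II: a quasistatic dynamical system}\label{sec:II}

\subsection{The model}
We use the model of \cite{DS} and \cite[Section 4]{Hella}. Give $\cM$ the $C^1$ metric, and let $\gamma\colon[0,1]\to\cM$ be H\"older with exponent $\eta\in(0,1)$. Let $T_{n,k}\in\cM$ satisfy $\sup_td_{C^1}(T_{n,\lfloor nt\rfloor},\gamma_t)\le C_Hn^{-\eta}$. For a Lipschitz $f\colon\bS^1\to\bR^d$, let $\bar f_{n,k}$ be $f\circ T_{n,k}\circ\dots\circ T_{n,1}$ minus its $\mu$-mean, and put
\[
\xi_n(t)=\sqrt n\int_0^t\bar f_{n,\lfloor ns\rfloor}\,ds,\qquad \Sigma_t=\int_0^t\hat\Sigma_s\,ds.
\]
Here $\hat\Sigma_s$ is the limit covariance in the central limit theorem for $f$ and the single map $\gamma_s$.

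\subsection{Results}

\begin{thm}\label{thm:qds}
Let $0<\eta'<\eta$. For all $n,p\ge1$ and $t\in[0,1]$,
\[
\cW_p\bigl(\xi_n(t),\cN(0,\Sigma_t)\bigr)\le Cp\,n^{-\eta'/2}.
\]
If $\Sigma_{t_0}$ is positive definite, the bound improves to $Cp\,(n^{-\eta'}+n^{-1/2})$ for $t\ge t_0$. The constants do not depend on $n$, $p$ or $t$, but may depend on $d$.
\end{thm}

This removes the term $n^{-1/6}\log n$ from \cite[Theorem 4.4]{Hella} and the logarithm from \cite[Theorems 4.2 and 4.3]{Hella}. It also extends these results to all $\cW_p$ in every dimension.

\section{Proofs for Application I}\label{sec:pI}

We use twice that $\cW_p(X,\cN(0,\Cov X))$ is continuous under uniform convergence of bounded random vectors $X$.

\subsection{Reduction to the abstract setting}

\begin{lem}\label{lem:coding}
Let $g_0,\dots,g_{N-1}\colon\bS^1\to\bR^{d'}$ be $\beta$-H\"older with constant $1$, and let $A$ be a $d\times d'$ matrix. Then $X=A\sum_{m<N}(g_m\circ\cT_m-\mu(g_m\circ\cT_m))$ satisfies
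\[
\cW_p(X,\cN(0,\Cov X))\le C(\lambda,A_*,L_0,\beta)\,p\,[A].
\]
\end{lem}

\begin{proof}
Let $z_m=\cT_m(0)$, and regard the circle at time $m$ as the interval $J_m=[z_m,z_m+1)$. The set $T_{m+1}^{-1}\{z_{m+1}\}$ contains $z_m$. It cuts $J_m$ into finitely many intervals, each mapped bijectively onto $J_{m+1}$. Let $a_m(x)$ be the label of the interval containing $\cT_mx$. Prescribing $a_m,\dots,a_{m+r-1}$ confines $\cT_mx$ to a nonempty subinterval of $J_m$ of length at most $\lambda^{-r}$.

The density $\varrho_m$ of $\cT_m$ satisfies
\[
\varrho_{m+1}(y)=\sum_a\frac{\varrho_m(y_a)}{T_{m+1}'(y_a)},
\]
where the $y_a$ are the preimages of $y$. Hence $\Lip(\log\varrho_{m+1})\le\lambda^{-1}(\Lip(\log\varrho_m)+A_*)$. It follows that every $\log\varrho_m$ is Lipschitz with constant $L_1=L_0+A_*/(\lambda-1)$. The logarithm of
\begin{equation}\label{eq:cond}
\mu(a_m=a\mid\cT_{m+1}=y)=\frac{\varrho_m(y_a)}{T_{m+1}'(y_a)\,\varrho_{m+1}(y)}
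\end{equation}
is therefore $(2L_1+A_*)$-Lipschitz in $y\in J_{m+1}$.

Fix $n>N$ and put $\omega_k=a_{n-k}$ for $1\le k\le n$. With $m=n-k$, the probability $q_k(a\mid\cdot)$ is an average of \eqref{eq:cond} over the interval determined by $a_{m+1},\dots,a_{n-1}$. If only $\omega_j$ is changed, where $j<k$, both intervals lie in one interval of length at most $\lambda^{-(k-j-1)}$. So (A1) holds with $\theta=\lambda^{-\beta}$ and $K=1+\lambda(2L_1+A_*)$.

For $m<N$, let $f^{n-m}$ be the value of $g_m$ at the left endpoint of the interval determined by $a_m,\dots,a_{n-1}$. Let the remaining $f^k$ vanish. Then (A2) holds, and $|f^{n-m}-g_m\circ\cT_m|\le\theta^{n-m}$. Apply Theorem \ref{thm:main} and let $n\to\infty$.
\end{proof}

\subsection{Finishing the proofs}

Theorem \ref{thm:time} is Lemma \ref{lem:coding} with $g_m=f_m/L$ and $A=LN^{-1/2}I_d$.

\begin{proof}[Proof of Theorem \ref{thm:circle}]
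The Fourier series of $f$ converges uniformly, and constants do not affect $W$. So we may assume that
\[
f(x)=\sum_{m=1}^M(b_m\cos2\pi mx+b_m'\sin2\pi mx),\qquad b_m,b_m'\in\bR^d.
\]
Write $f=Ag$, where $g=(m^{-2/3}\cos2\pi mx,\,m^{-2/3}\sin2\pi mx)_{m\le M}$ and $A$ has the columns $m^{2/3}b_m$ and $m^{2/3}b_m'$. The function $g$ is $\frac16$-H\"older with an absolute constant, because
\[
|g(x)-g(y)|^2\le\sum_{m\ge1}m^{-4/3}\min(2,2\pi m|x-y|)^2\le C|x-y|^{1/3}.
\]
Put $t=\tr((A^\top A)^{3/4})$. Then $\|A\|\le t^{2/3}$, so $[A]\le t^{2/3}$. By Jensen's inequality, each diagonal entry of $(A^\top A)^{3/4}$ is at most the $\frac34$th power of the corresponding entry of $A^\top A$. Together with H\"older's inequality this gives
\[
t\le\sum_mm^{-1/2}\bigl(|mb_m|^{3/2}+|mb_m'|^{3/2}\bigr)\le C\Bigl(\sum_m|mb_m|^2+|mb_m'|^2\Bigr)^{3/4}\le C\|f'\|_{L^2}^{3/2}.
\]
Thus $[A]\le C\|f'\|_{L^2}$. Apply Lemma \ref{lem:coding} to suitable multiples of the functions $c_kg$.
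\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:self}]
The first claim is Theorem \ref{thm:circle} for the observable $\Sigma_N^{-1/2}f$. Take $p=\log(e+1/\varepsilon)$. By Markov's inequality, there is a coupling in which $|\Sigma_N^{-1/2}W-Z|\le t:=eCp\varepsilon$ outside an event of probability $e^{-p}\le\varepsilon$. By Ball's theorem \cite{Ball} (see \cite{Bentkus} for this form), the probability that $Z$ is within distance $t$ of the boundary of a convex set is at most $8d^{1/4}t$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $S$ be the sum of $g\circ\cT_k$ over any $n\ge1$ distinct times, and let $G\sim\cN(0,n)$. Among the frequencies $\ell^k$ and $2\ell^k$, the only relations $a+b=c$ are $\ell^k+\ell^k=2\ell^k$. Hence $\bE S=0$, $\bE S^2=n$ and $\bE S^3=3n/4$.

Couple $S$ and $G$ monotonically. This coupling is optimal for every $\cW_p$. Theorem \ref{thm:circle} gives $\|S-G\|_4\le C$, and therefore
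\[
3n/4=\bE(S^3-G^3)\le\|S-G\|_2\,\|S^2+SG+G^2\|_2\le Cn\|S-G\|_2.
\]
Since $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$, we get $\cW_1(S,G)\ge c$. This proves (i). Applying it to each coordinate and using $|x|\ge d^{-1/2}\sum_i|x_i|$ proves (iii).

For (ii), take $n=N$. We have $|S|\le2N$ and $\|G\|_p\ge c_1\sqrt{pN}$ with an absolute $c_1>0$. For $N=\lfloor c_1^2p/16\rfloor\ge1$ it follows that $\cW_p(S,G)\ge\frac12c_1\sqrt{pN}\ge cp$.
\end{proof}

\section{Proofs for Application II}\label{sec:pII}

\begin{proof}[Proof of Theorem \ref{thm:qds}]
Let $\Sigma_{n,t}=\Cov(\xi_n(t))$. Theorem \ref{thm:circle}, with $c_k=\min(1,(nt-k)_+)$, gives $\cW_p(\xi_n(t),\cN(0,\Sigma_{n,t}))\le Cpn^{-1/2}$. By \cite[Lemmas 6.3 and 6.7]{Hella}, we have $\|\Sigma_{n,t}-\Sigma_t\|\le Cn^{-\eta'}$ uniformly in $t$. Finally,
\[
\cW_p\bigl(\cN(0,\Sigma_{n,t}),\cN(0,\Sigma_t)\bigr)\le\sqrt{pd}\,\|\Sigma_{n,t}^{1/2}-\Sigma_t^{1/2}\|.
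\]
By the standard bounds for matrix square roots, the last norm is at most $\|\Sigma_{n,t}-\Sigma_t\|^{1/2}$. For $t\ge t_0$ we have $\Sigma_t\ge\Sigma_{t_0}$, so it is also at most $\|\Sigma_{t_0}^{-1/2}\|\,\|\Sigma_{n,t}-\Sigma_t\|$.
\end{proof}

\section{Proofs of abstract results}\label{sec:pabs}

In this section $C<\infty$ and $\vartheta\in(0,1)$ depend only on $K$ and $\theta$. Both may increase from one occurrence to the next.

We use two known inequalities. First, for $p\ge2$ and martingale differences $D_k$ in a Hilbert space, Pinelis \cite[Theorem 4.1]{Pin} proved that
\begin{equation}\label{eq:pinelis}
\Bigl\|\sum_kD_k\Bigr\|_p\le C\sqrt p\,\Bigl\|\sum_k\bE(|D_k|^2\mid\mathcal F_{k-1})\Bigr\|_{p/2}^{1/2}+Cp\,\bigl\|\max_k|D_k|\bigr\|_p
\end{equation}
with an absolute constant. Second, for $p\ge2$, Nelson's inequality \cite{Nel} gives
\begin{equation}\label{eq:nelson}
\|\cP h(Z)\|_p\le\|h(Z)\|_2,\qquad\text{where}\quad\cP h(z)=\bE h\bigl(p^{-1/2}z+(1-1/p)^{1/2}Z\bigr).
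\end{equation}

\subsection{Resampling one symbol}

For histories $x,y$ of length $k-1$, put $\rho(x,y)=\sum_{j<k}\theta^{k-j}1_{\{x_j\ne y_j\}}$. By (A1),
\[
|\log q_k(a\mid x)-\log q_k(a\mid y)|\le K\rho(x,y)\le K_1:=K/(1-\theta).
\]
Multiplying these bounds over successive times gives the following fact.
\begin{itemize}
\item[(M)] The conditional laws of $\omega_{>k}$ given two values of $\omega_{\le k}$ have ratio at most $C$. If the two values differ only at $j$, the laws are within $C\theta^{k-j}$ in total variation.
\end{itemize}

The next two lemmas are a variant of the usual coupling of chains with long memory; compare \cite{BFG}. We need estimates that hold conditionally on one of the trajectories.

\begin{lem}\label{lem:grand}
For each $k$ there are random symbols $g(x)=g_k(x,U_k)$ with laws $q_k(\cdot\mid x)$, all defined from one random element $U_k$, such that:
\begin{itemize}
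\item[(i)] $\bP(g(y)\ne g(z)\mid g(x)=a)\le C\rho(y,z)$;
\item[(ii)] $\bP(g(y)=a\mid g(x)=a)\ge1/C$;
\item[(iii)] the law $\kappa_k(x,y,a)$ of $g(y)$ given $g(x)=a$ changes by at most $C\rho(x,\bar x)+C\rho(y,\bar y)$ in total variation when $(x,y)$ is replaced by $(\bar x,\bar y)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix one of the laws $q_k(\cdot\mid x)$ and call it $q$. Put $c=e^{-2K_1}$ and $h_x(a)=e^{-K_1}q_k(a\mid x)/q(a)$. Then $c\le h_x\le1$ and $|h_y-h_z|\le K\rho(y,z)$. Let $U_k$ be a sequence of independent trials $(\alpha_i,t_i)$, where $\alpha_i\sim q$ and $t_i$ is uniform on $[0,1]$ and independent of $\alpha_i$. Say that $x$ accepts trial $i$ if $t_i\le h_x(\alpha_i)$. The first symbol $g(x)$ accepted by $x$ has law $q_k(\cdot\mid x)$.

Suppose that $g(x)=a$ and $g(y)\ne g(z)$. Let $i$ be the first trial accepted by $x$, and $j$ the first accepted by $y$ or $z$. Then $\alpha_i=a$, the number $t_j$ lies between $h_y(\alpha_j)$ and $h_z(\alpha_j)$, and $t_l>c$ for all $l<\max(i,j)$. For given $i$ and $j$, equal or not, this has probability at most
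\[
q(a)\,K\rho(y,z)\,(1-c)^{(\max(i,j)-2)_+}.
\]
Summing over $i,j$ and using $q(a)\le Cq_k(a\mid x)$ proves (i). The event $\{\alpha_1=a,\,t_1\le c\}$ proves (ii).

In (iii), the change of $y$ is covered by (i). Also by (i), conditioning on $\{g(x)=a\}$ or on $\{g(\bar x)=a\}$ differs from conditioning on their intersection by at most $C\rho(x,\bar x)$ in total variation.
\end{proof}

Take $U_1,\dots,U_n$ independent, and realize the chain as $\omega_k=g_k(\omega_{<k},U_k)$. Let $\omega^k$ be the sequence obtained when $U_k$ is replaced by an independent copy $U_k'$. The pair $(\omega,\omega^k)$ is exchangeable. We write $\Delta_kF=F(\omega^k)-F(\omega)$.

Given $\omega$, the $U_l$ remain independent, each conditioned on $g_l(\omega_{<l},U_l)=\omega_l$. Thus, given $\omega$, the sequence $\omega^k$ is generated as follows. We have $\omega^k_{<k}=\omega_{<k}$. The symbol $\omega^k_k$ has law $q_k(\cdot\mid\omega_{<k})$. For $l>k$, the symbols $\omega^k_l$ are drawn successively from $\kappa_l(\omega_{<l},\omega^k_{<l},\omega_l)$.

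Call the time $k$ \emph{marked}, and also each $l>k$ with $\omega^k_l\ne\omega_l$. Let $k+\tau_k$ be the last marked time.

\begin{lem}\label{lem:tau}
$\bP(\tau_k\ge r\mid\omega)\le C\vartheta^r$ for all $r\ge0$.
\end{lem}

\begin{proof}
Condition on $\omega$ and on $\omega^k$ up to a marked time $t$. If no time strictly between $t$ and $t+i$ is marked, then by Lemma \ref{lem:grand} the time $t+i$ is marked with probability at most $\min(C\theta^i,1-1/C)$. So the distance $I$ to the next mark satisfies $\bP(I=i)\le C\theta^i$ and $\bP(I=\infty)\ge c_0$, with $c_0=c_0(K,\theta)>0$. Choose $\zeta>1$ with $C\sum_i(\zeta^i-1)\theta^i\le c_0/2$. Then $\bE(\zeta^I;I<\infty)\le1-c_0/2$. Summing over the number of marks gives $\bE(\zeta^{\tau_k}\mid\omega)\le2/c_0$.
\end{proof}

\subsection{Sums of local functions}

\begin{lem}\label{lem:local}
Let $F=\sum_{l=1}^nF_l$, where the $F_l$ map $\cA$ to a Hilbert space and $\osc_jF_l\le b\theta_1^{|j-l|}$ with $\theta_1<1$. Put $D_k=\bE(F\mid\omega_{\le k})-\bE(F\mid\omega_{<k})$. Then, with constants that also depend on $\theta_1$,
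\begin{itemize}
\item[(i)] $|D_k|\le Cb$, and $\osc_jD_k\le Cb\vartheta^{k-j}$ for $j\le k$;
\item[(ii)] $\|F-\bE F\|_p\le C\sqrt p\,\|F-\bE F\|_2+Cpb$ for $p\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $D_{k,l}$ be the contribution of $F_l$ to $D_k$. Given $\omega_{\le k}$, the sequence $\omega^k$ has the law of $\omega$ given $\omega_{<k}$. Hence $D_{k,l}=-\bE(\Delta_kF_l\mid\omega_{\le k})$, and Lemma \ref{lem:tau} gives
\[
|D_{k,l}|\le Cb\sum_{j\ge k}\vartheta^{j-k}\theta_1^{|j-l|}\le Cb\vartheta^{|k-l|}.
\]
This bounds $|D_k|$ and $\osc_kD_k$. For $j<k$, fact (M) gives
\[
\osc_jD_{k,l}\le2b\theta_1^{|j-l|}+Cb\theta^{k-j}.
\]
Use the first estimate when $|l-k|\ge(k-j)/2$ and the second otherwise, and sum over $l$.

(ii) Put $\xi_k=\bE(|D_k|^2\mid\omega_{<k})$. By (i) and (A1), we have $0\le\xi_k\le Cb^2$ and $\osc_j\xi_k\le Cb^2\vartheta^{k-j}$. For $m\ge0$, let $\xi_k^{(m)}$ be the minimum of $\xi_k$ over the symbols $\omega_j$ with $j<k-m$. Put $\xi_k^{(-1)}=0$ and $\xi_{k,m}=\xi_k^{(m)}-\xi_k^{(m-1)}$. Then $\xi_k=\sum_m\xi_{k,m}$. Moreover, $\xi_{k,m}$ depends only on $\omega_{k-m},\dots,\omega_{k-1}$, and $0\le\xi_{k,m}\le b_m:=Cb^2\vartheta^m$.

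By (M) and the inequality $e^x\le1+2x$ on $[0,1]$,
\[
\bE\bigl(e^{\xi_{k,m}/b_m}\mid\omega_{<k-m}\bigr)\le e^{C\bE\xi_{k,m}/b_m}.
\]
Let $V$ be the sum of $\xi_{k,m}$ over one residue class of $k$ modulo $m+1$. Iterating the last bound gives $\bE e^{V/b_m}\le e^{C\bE V/b_m}$, and so $\|V\|_p\le C\bE V+pb_m$. Summing over the classes and over $m$, we get
\[
\Bigl\|\sum_k\xi_k\Bigr\|_p\le C\sum_k\bE\xi_k+Cpb^2=C\|F-\bE F\|_2^2+Cpb^2.
\]
Now apply \eqref{eq:pinelis}.
\end{proof}

\subsection{A norm adapted to the covariance}

We turn to Theorem \ref{thm:main}. We may assume that $p\ge2$ and $A\ne0$. Replacing $\bR^d$ by the range of $A$, we may assume that $AA^\top$ is invertible. By homogeneity we may also assume that $B=\sqrt pA$ has $\|B\|=1$. We must then prove that $\cW_p(X,\cN(0,\Sigma))\le CR$, where
\[
R^2=p^2[A]^2=p\tr\bigl((BB^\top)^{3/4}\bigr)\ge p\tr(BB^\top).
\]

Choose orthonormal coordinates in which $\tilde\Sigma=\Sigma+BB^\top=\diag(\sigma_i^2)$, with $\sigma_i>0$. Define
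\[
\Xi=\diag\bigl(\min(1,\sigma_i)^{1/4}\bigr),\qquad\Lambda=\Xi\tilde\Sigma^{1/2},\qquad\Gamma=\Xi\tilde\Sigma^{-1/2}=\diag(\Gamma_i).
\]
For $u\in\bR^{d'}$ put
\[
Q(u)=u\cdot Pu,\qquad P=B^\top\Lambda^{-1}B.
\]
We have $\Lambda^{-1}\le I+\tilde\Sigma^{-1}$, $\tilde\Sigma\ge BB^\top$ and $\Gamma\le\Lambda^{-1}$. Hence
\begin{equation}\label{eq:Q}
Q(u)\le2|u|^2,\qquad\sum_i\Gamma_i(Bu)_i^2\le Q(u).
\end{equation}

Let $M_k$ be the martingale differences of $\sum_lf^l$, so that $X=A\sum_kM_k$. Put $M_k=0$ for $k>n$. By Lemma \ref{lem:local}, we have $|M_k|\le C$ and $\osc_jM_k\le C\vartheta^{k-j}$ for $j\le k$. Consequently
\begin{equation}\label{eq:DM}
|\Delta_kM_{k+r}|\le C\vartheta^{(r-\tau_k)_+},\qquad r\ge0.
\end{equation}
Define
\[
v_k=\Delta_kM_k,\qquad u_k=\sum_{r\ge0}\Delta_kM_{k+r},
\]
so that $\Delta_kX=Au_k$. Given $\omega_{<k}$, the vectors $M_k(\omega)$ and $M_k(\omega^k)$ are independent and centered, and $\bE(v_k\mid\omega)=-M_k$. Using also exchangeability, we obtain
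\begin{equation}\label{eq:cov}
\sum_k\bE\bigl(Av_k(Av_k)^\top\bigr)=2\Sigma,\qquad
\sum_k\bE\bigl(Av_k(Au_k)^\top\bigr)=-2\sum_k\bE(Av_kX^\top)=2\Sigma.
\end{equation}
For a family $(w_k)$ of random vectors in $\bR^{d'}$ we use the seminorm
\[
\tn{w_k}=\Bigl(\sum_k\bE\,Q(w_k)^2\Bigr)^{1/4}.
\]
The next lemma is the reason why no assumption on $\Sigma$ is needed.

\begin{lem}\label{lem:quartic}
For $r\ge0$ we have $\tn{\Delta_kM_{k+r}}\le C\vartheta^r\sqrt R$. Moreover,
\[
\sum_k\bE\bigl(Q(u_k)^2+Q(u_k)^3\bigr)\le CR^2.
\]
\end{lem}

\begin{proof}
We have $\Lambda^{-1}\Sigma\Lambda^{-1}\le\Xi^{-2}\le I+\tilde\Sigma^{-1/4}$. By the operator monotonicity of $t^{1/4}$, we also have $\tilde\Sigma^{-1/4}\le(BB^\top)^{-1/4}$. Therefore
\[
\sum_l\bE|PM_l|^2=p\tr(B^\top\Lambda^{-1}\Sigma\Lambda^{-1}B)\le2R^2.
\]
Let $l=k+r$. By \eqref{eq:DM} and Lemma \ref{lem:tau}, we have $\bE(|\Delta_kM_l|^2\mid\omega)\le C\vartheta^r$. Since $Q(u)^2\le|u|^2|Pu|^2$, exchangeability gives
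\begin{align*}
\bE\,Q(\Delta_kM_l)^2&\le2\,\bE\Bigl[|\Delta_kM_l|^2\bigl(|PM_l(\omega)|^2+|PM_l(\omega^k)|^2\bigr)\Bigr]\\
&=4\,\bE\Bigl[|\Delta_kM_l|^2\,|PM_l(\omega)|^2\Bigr]\le C\vartheta^r\,\bE|PM_l|^2.
\end{align*}
Summing over $k$ proves the first claim. By \eqref{eq:Q}, $Q(\Delta_kM_l)\le C$, so also $\sum_k\bE\,Q(\Delta_kM_{k+r})^3\le C\vartheta^rR^2$. The second claim follows by applying Minkowski's inequality, with exponents $4$ and $6$, to the seminorm $\sqrt Q$.
\end{proof}

\subsection{Transport and the Stein identity}

For $s\ge0$ let
\[
V_s=BB^\top+s\Lambda,\qquad Y_s=X+V_s^{1/2}Z.
\]
Let $\pi_s$ be the density of $Y_s$, and put $r_s(y)=y+(\tilde\Sigma+s\Lambda)\nabla\log\pi_s(y)$.

\begin{lem}\label{lem:flow}
There is a continuous process $(y_s)$, with $y_s$ distributed as $Y_s$, such that
\[
\cW_p(X,\cN(0,\Sigma))\le2R+\frac12\sup_{S\ge1}\Bigl\|\int_0^S\Gamma(I+s\Gamma)^{-3/2}r_s(y_s)\,ds\Bigr\|_p.
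\]
\end{lem}

\begin{proof}
Since $\|V_0^{1/2}Z\|_p^2\le p\tr V_0\le R^2$, it suffices to compare $Y_0$ with $\cN(0,\tilde\Sigma)$, at a cost of $2R$.

We have $\partial_s\pi_s=\frac12\operatorname{div}(\Lambda\nabla\pi_s)$. This is the continuity equation for the vector field
\[
-\tfrac12\Lambda\nabla\log\pi_s(y)=\tfrac12\Gamma(I+s\Gamma)^{-1}(y-r_s(y)).
\]
The field is smooth. It is globally Lipschitz in $y$, locally uniformly in $s$, because
\[
\nabla^2\log\pi_s(y)=V_s^{-1}\Cov(X\mid Y_s=y)V_s^{-1}-V_s^{-1}
\]
and $X$ is bounded. Its flow $y_s$, started from $y_0=Y_0$, therefore has density $\pi_s$. Along the flow,
\[
\frac d{ds}\bigl((I+s\Gamma)^{-1/2}y_s\bigr)=-\tfrac12\Gamma(I+s\Gamma)^{-3/2}r_s(y_s).
\]
Finally, $(I+S\Gamma)^{-1/2}y_S$ has the law of $(I+S\Gamma)^{-1/2}(Y_0+\sqrt S\Lambda^{1/2}Z')$, with $Z'$ an independent standard normal vector. As $S\to\infty$, this tends to $\tilde\Sigma^{1/2}Z'$ in $L^p$.
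\end{proof}

For $\delta,z\in\bR^d$ put $\cE(\delta,z)=e^{\delta\cdot z-|\delta|^2/2}$ and
\begin{align*}
\varphi(\delta,z)&=\tfrac12e^{-p|\delta|^2}\bigl(1+\cE(\delta,z)\bigr)-1,\\
\psi(\delta,z)&=\tfrac12\bigl(\varphi(\delta,z)-\varphi(-\delta,z)-\delta\cdot z\bigr).
\end{align*}
With $\delta_k=V_s^{-1/2}Au_k$, define
\[
G_s(x,z)=\sum_k\bE\bigl(Av_k\,\varphi(\delta_k,z)\mid\omega=x\bigr),\qquad F_s(z)=\sum_k\bE\bigl(Av_k\,\psi(\delta_k,z)\bigr),
\]
and $\bar G_s(z)=\bE G_s(\omega,z)$.

\begin{lem}\label{lem:stein}
We have $r_s=r_s^{(1)}+r_s^{(2)}$, where
\[
r_s^{(1)}(y)=\bE\bigl(F_s(Z)\mid Y_s=y\bigr),\qquad r_s^{(2)}(y)=\bE\bigl(G_s(\omega,Z)-\bar G_s(Z)\mid Y_s=y\bigr).
\]
\end{lem}

\begin{proof}
Since $\nabla\log\pi_s(Y_s)=-V_s^{-1/2}\bE(Z\mid Y_s)$ and $\tilde\Sigma+s\Lambda=\Sigma+V_s$, we have
\[
r_s(Y_s)=\bE(X-\Sigma V_s^{-1/2}Z\mid Y_s).
\]
Exchanging $\omega$ and $\omega^k$ changes the signs of $v_k$ and $\delta_k$. So, for bounded measurable $h$,
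\begin{align*}
-\bE\bigl[v_ke^{-p|\delta_k|^2}h(Y_s)\bigr]&=\bE\bigl[v_ke^{-p|\delta_k|^2}h\bigl(X+V_s^{1/2}(Z+\delta_k)\bigr)\bigr]\\
&=\bE\bigl[v_ke^{-p|\delta_k|^2}\cE(\delta_k,Z)\,h(Y_s)\bigr].
\end{align*}
The second equality is a shift of the Gaussian variable. Thus
\[
\bE(v_k\varphi(\delta_k,Z)\mid Y_s)=-\bE(v_k\mid Y_s)=\bE(M_k\mid Y_s).
\]
Multiplying by $A$ and summing over $k$ gives $\bE(X\mid Y_s)=\bE(G_s(\omega,Z)\mid Y_s)$.

By the same symmetry, $\varphi$ may be replaced in $\bar G_s$ by its odd part in $\delta$, which is $\psi+\frac12\delta\cdot z$. Then \eqref{eq:cov} gives $\bar G_s(z)=F_s(z)+\Sigma V_s^{-1/2}z$, and the lemma follows.
\end{proof}

Theorem \ref{thm:main} follows from Lemmas \ref{lem:flow} and \ref{lem:stein} and the next proposition.

\begin{prop}\label{prop:two}
For $\iota=1,2$ and all $S\ge1$,
\[
\Bigl\|\int_0^S\Gamma(I+s\Gamma)^{-3/2}r_s^{(\iota)}(y_s)\,ds\Bigr\|_p\le CR.
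\]
\end{prop}

We prepare for its proof with some Gaussian estimates. Let $\cH$ be the $L^2$ space of the standard normal law on $\bR^d$. For $w\in\bR^d$ define two elements of $\cH$ by
\[
\Theta(w)=\tfrac12e^{-|w|^2}\bigl(1+\cE(w,\cdot)\bigr)-1,\qquad
\Theta^\circ(w)(z)=\tfrac12\bigl(e^{-3|w|^2/2}\sinh(w\cdot z)-w\cdot z\bigr).
\]
The operator $\cP$ in \eqref{eq:nelson} maps $\cE(\sqrt p\,\delta,\cdot)$ to $\cE(\delta,\cdot)$, and it multiplies linear functions by $p^{-1/2}$. Hence
\begin{equation}\label{eq:P}
\varphi(\delta,\cdot)=\cP\Theta(\sqrt p\,\delta),\qquad\psi(\delta,\cdot)=\cP\Theta^\circ(\sqrt p\,\delta).
\end{equation}
With $t=|w|^2$, direct Gaussian integration gives
\[
|\cE(w,\cdot)|_\cH^2=e^t,\qquad|(h\cdot\nabla_w)\cE(w,\cdot)|_\cH^2=e^t\bigl(|h|^2+(h\cdot w)^2\bigr).
\]
So $\Theta\colon\bR^d\to\cH$ is bounded and Lipschitz, with absolute constants, and $\Theta(0)=0$. In the same way,
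\begin{equation}\label{eq:odd}
4|\Theta^\circ(w)|_\cH^2=t(1-e^{-t})^2+e^{-2t}(\sinh t-t)\le C\min(t,t^3).
\end{equation}
Finally, $\sqrt p\,\delta_k=J_su_k$ with $J_s=V_s^{-1/2}B$. Since $V_s\ge BB^\top$ and $V_s\ge s\Lambda$,
\begin{equation}\label{eq:J}
|J_su|^2\le\min\bigl(|u|^2,Q(u)/s\bigr).
\end{equation}

\subsection{Proof of Proposition \ref{prop:two} for $\iota=1$}

Let $\nu$ be the sum over $k$ of the laws of $(v_k,u_k)$. It is a finitely supported measure. By \eqref{eq:cov} and the Cauchy--Schwarz inequality, the operator
\[
\mathbf b\colon L^2(\nu)\to\bR^d,\qquad\mathbf b\phi=\tilde\Sigma^{-1/2}\int Av\,\phi(v,u)\,d\nu(v,u),
\]
has norm at most $\sqrt2$. This is Bessel's inequality.

For deterministic $u$, let $\phi_s(u)$ be the value at $y=y_s$ of
\[
\bE\bigl(\psi(V_s^{-1/2}Au,Z)\mid Y_s=y\bigr).
\]
Thus $\phi_s$ is a random element of $L^2(\nu)$, and
\[
\Gamma(I+s\Gamma)^{-3/2}r_s^{(1)}(y_s)=\Xi(I+s\Gamma)^{-3/2}\,\mathbf b\phi_s.
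\]
Since $y_s$ has the law of $Y_s$, Jensen's inequality, \eqref{eq:nelson} and \eqref{eq:P}--\eqref{eq:J} give
\begin{equation}\label{eq:phi}
\|\phi_s(u)\|_p\le C\min\bigl((Q(u)/s)^{1/2},(Q(u)/s)^{3/2}\bigr).
\end{equation}
Because $p\ge2$, any random element $\phi$ of $L^2(\nu)$ satisfies $\|\mathbf b\phi\|_p^2\le2\int\|\phi\|_p^2\,d\nu$.

Consider first $s\ge1$. We have $\|\Xi(I+s\Gamma)^{-3/2}\|\le1$. By \eqref{eq:phi} and Lemma \ref{lem:quartic}, this range contributes at most
\[
C\int_1^\infty s^{-3/2}\,ds\,\Bigl(\int Q(u)^3\,d\nu\Bigr)^{1/2}\le CR.
\]

For $s\le1$ we integrate before applying Bessel's inequality. The integral of the right side of \eqref{eq:phi} over $s\in(0,\infty)$ is $4CQ(u)$. So, for every deterministic scalar function $h$,
\begin{equation}\label{eq:scalar}
\Bigl\|\int_0^1h(s)\,\mathbf b\phi_s\,ds\Bigr\|_p\le C\sup_{[0,1]}|h|\,\Bigl(\int Q(u)^2\,d\nu\Bigr)^{1/2}\le CR\sup_{[0,1]}|h|.
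\end{equation}
To treat the matrix-valued weight, put $\Xi_t=\Xi\diag(1_{\{\Gamma_i\ge t\}})$ and write
\[
\Xi(I+s\Gamma)^{-3/2}=\Xi-\frac32\int_0^\infty\Xi_t\,\frac{s}{(1+st)^{5/2}}\,dt.
\]
If $\Gamma_i>1$, then $\sigma_i<1$, and the $i$th entry of $\Xi$ is $\sigma_i^{1/4}=\Gamma_i^{-1/3}$. Hence $\|\Xi_t\|\le\min(1,t^{-1/3})$. Also, $s(1+st)^{-5/2}\le\min(1,t^{-1})$ for $s\le1$. By \eqref{eq:scalar}, the range $s\le1$ therefore contributes at most
\[
CR\Bigl(1+\int_0^\infty\min(1,t^{-4/3})\,dt\Bigr)\le CR.
\]
This proves the case $\iota=1$. \qed

\subsection{Proof of Proposition \ref{prop:two} for $\iota=2$}

Fix $s>0$ and a coordinate $i$. Let $a_i$ be the length of the $i$th row of $A$. Define the $\cH$-valued variables
\[
\Psi_k=(Av_k)_i\,\Theta(J_su_k),\qquad H_k=\bE(\Psi_k\mid\omega),\qquad H=\sum_kH_k.
\]
By \eqref{eq:P}, the $i$th coordinate of $G_s(\omega,\cdot)-\bar G_s$ is $\cP(H-\bE H)$. Jensen's inequality and \eqref{eq:nelson}, applied for fixed $\omega$, give
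\begin{equation}\label{eq:rH}
\bigl\|(r_s^{(2)}(y_s))_i\bigr\|_p\le\|H-\bE H\|_p.
\end{equation}
We estimate the right side by Lemma \ref{lem:local}.

\medskip\noindent\textbf{Step 1.} We show that $\osc_jH_k\le Ca_i\vartheta^{|j-k|}$.

We have $|\Psi_k|\le Ca_i$, which covers $j=k$. By \eqref{eq:J}, $\Psi_k$ is a $Ca_i$-Lipschitz function of $(v_k,u_k)$ on the set $|v_k|\le C$. Let $x,\bar x\in\cA$ differ only at $j$. We couple sequences $x'$ and $\bar x'$ having the laws of $\omega^k$ given $\omega=x$ and $\omega=\bar x$, respectively.

Let $j<k$, and generate the two sequences together. As long as they differ only at $j$, their symbols at a time $l\ge k$ can be made equal except with probability $C\theta^{l-j}$. This follows from (A1) for $l=k$ and from Lemma \ref{lem:grand}(iii) for $l>k$. So, outside an event of probability $C\theta^{k-j}$, the sequences $x'$ and $\bar x'$ differ only at $j$. In that case the two values of $v_k$, and those of $u_k$, differ by at most
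\[
2\sum_{l\ge k}\osc_jM_l\le C\vartheta^{k-j}.
\]

Let $j>k$. Then $x'_{<j}$ and $\bar x'_{<j}$ have the same law, and we take them equal. The two values of $v_k$ coincide, and so do those of $\Delta_kM_l$ for $l<j$. By Lemma \ref{lem:tau}, outside an event of probability $C\vartheta^{(j-k)/2}$, both values of $\tau_k$ are at most $(j-k)/2$. In that case \eqref{eq:DM} shows that the terms with $l\ge j$ contribute at most $C\vartheta^{(j-k)/2}$ to either value of $u_k$.

In both cases, taking expectations proves the claim.

\medskip\noindent\textbf{Step 2.} We bound $\|H-\bE H\|_2$.

Let $\tilde\Delta_j$ denote the change in a function of the variables $U_l,U_l'$ when $U_j$ is replaced by a further independent copy. Put $\tilde\Delta_j=0$ for $j\notin[1,n]$. Apply the Efron--Stein inequality to $\bE(\sum_k\Psi_k\mid U_1,\dots,U_n)$. With Jensen's and Minkowski's inequalities this gives
\[
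\|H-\bE H\|_2\le\Bigl(\sum_j\bE\Bigl|\sum_k\tilde\Delta_j\Psi_k\Bigr|^2\Bigr)^{1/2}\le\sum_{r\in\bZ}\Bigl(\sum_k\bE|\tilde\Delta_{k+r}\Psi_k|^2\Bigr)^{1/2}.
\]
For given $r$, put $\tilde v_k=v_k+\tilde\Delta_{k+r}v_k$, which has the law of $v_k$. Since $\Theta$ is Lipschitz and $\Theta(0)=0$,
\[
|\tilde\Delta_{k+r}\Psi_k|\le C|(A\tilde\Delta_{k+r}v_k)_i|\,|J_su_k|+C|(A\tilde v_k)_i|\,|J_s\tilde\Delta_{k+r}u_k|.
\]
By \eqref{eq:J} and $B=\sqrt pA$, it follows that
\begin{equation}\label{eq:var}
\sqrt p\,\|H-\bE H\|_2\le Cs^{-1/2}\sum_{r\in\bZ}\sqrt{c_{i,r}},
\end{equation}
where
\[
c_{i,r}=\sum_k\bE\Bigl[(B\tilde\Delta_{k+r}v_k)_i^2\,Q(u_k)+(B\tilde v_k)_i^2\,Q(\tilde\Delta_{k+r}u_k)\Bigr]
\]
does not depend on $s$. By \eqref{eq:Q} and the Cauchy--Schwarz inequality,
\[
\sum_i\Gamma_ic_{i,r}\le\tn{\tilde\Delta_{k+r}v_k}^2\,\tn{u_k}^2+\tn{v_k}^2\,\tn{\tilde\Delta_{k+r}u_k}^2.
\]

For $m\ge0$, consider $\tilde\Delta_{k+r}\Delta_kM_{k+m}$. It vanishes if $r>m$. If $0\le r\le m$, it is a difference of two vectors distributed as $\Delta_kM_{k+m}$. If $r<0$ and $k+r\ge1$, it is a difference of two vectors distributed as $\Delta_{k+r}M_{k+m}$. In every case Lemma \ref{lem:quartic} gives
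\[
\tn{\tilde\Delta_{k+r}\Delta_kM_{k+m}}\le C\vartheta^{\max(m,|r|)}\sqrt R.
\]
The case $m=0$ bounds $\tn{\tilde\Delta_{k+r}v_k}$, and summing over $m$ bounds $\tn{\tilde\Delta_{k+r}u_k}$. Since $\tn{u_k},\tn{v_k}\le C\sqrt R$, we conclude that
\begin{equation}\label{eq:c}
\sum_i\Gamma_ic_{i,r}\le C\vartheta^{|r|}R^2.
\end{equation}

\medskip\noindent\textbf{Step 3.} We integrate over $s$.

By \eqref{eq:rH}, Step 1, Lemma \ref{lem:local}(ii) and \eqref{eq:var},
\[
\bigl\|(r_s^{(2)}(y_s))_i\bigr\|_p\le Cs^{-1/2}\sum_r\sqrt{c_{i,r}}+Cpa_i.
\]
Moreover,
\[
\int_0^\infty\frac{\Gamma_i\,ds}{(1+s\Gamma_i)^{3/2}\sqrt s}=2\sqrt{\Gamma_i},\qquad\int_0^\infty\frac{\Gamma_i\,ds}{(1+s\Gamma_i)^{3/2}}=2.
\]
So the $i$th coordinate of the integral in Proposition \ref{prop:two} has $L^p$ norm at most $C\sum_r\sqrt{\Gamma_ic_{i,r}}+Cpa_i$. For $p\ge2$, every random vector $\xi$ satisfies $\|\xi\|_p^2\le\sum_i\|\xi_i\|_p^2$. The $L^p$ norm of the whole integral is therefore at most
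\[
C\sum_{r\in\bZ}\Bigl(\sum_i\Gamma_ic_{i,r}\Bigr)^{1/2}+Cp\Bigl(\sum_ia_i^2\Bigr)^{1/2}\le CR.
\]
Here we used \eqref{eq:c} and $p^2\sum_ia_i^2=p\tr(BB^\top)\le R^2$. This completes the proof of Proposition \ref{prop:two}, and with it that of Theorem \ref{thm:main}. \qed

\end{document}
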